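\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OO}{\mathscr{O}}

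\title[A variational proof of magnetic Neumann asymptotics]{A variational proof of the spectral asymptotics of the Neumann Laplacian with variable magnetic field in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three-term semiclassical expansion of the low-lying eigenvalues of the Neumann magnetic Laplacian on a smooth bounded domain of $\R^3$, due to Aafarani, Abou Alfa, H\'erau and Raymond. The hypotheses and the conclusion are unchanged. In a volume-preserving chart where the magnetic field is constant, we complete a square in the quadratic form and apply the min-max principle. Neither pseudodifferential calculus nor localization estimates for the eigenfunctions are needed.
\end{abstract}

\maketitle

\section{Motivation and main result}

\subsection{The operator}
Throughout, $\Omega$ is a bounded connected open subset of $\R^3$ with smooth boundary and outward unit normal $\mathbf n$, and $\bA\in\mathscr C^\infty(\overline\Omega,\R^3)$ is a potential whose field $\bB=\nabla\times\bA$ has no zero in $\overline\Omega$. For $h>0$, the Neumann magnetic Laplacian $\mathscr L_h$ is the selfadjoint operator defined by the form
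\[
\cQ_h(\Psi)=\int_\Omega|(-ih\nabla-\bA)\Psi|^2\,\dd x\,,\qquad\Psi\in H^1(\Omega)\,.
\]
Its spectrum consists of eigenvalues $\lambda_1(h)\leq\lambda_2(h)\leq\cdots$, counted with multiplicity. We study $\lambda_n(h)$ for fixed $n$ as $h\to0$.

\subsection{The half-space model}\label{sec.half}
Let $\R^3_+=\{(r,s,t):t>0\}$ and $D=-i\partial$. For $|\theta|\leq\frac\pi2$, the potential
\[
\bA_\theta(r,s,t)=(t\cos\theta-s\sin\theta,0,0)
\]
generates the unit field $(0,\cos\theta,\sin\theta)$. Let $\mathbf e(\theta)$ be the bottom of the spectrum of the Neumann realization of $(-i\nabla-\bA_\theta)^2$ on $\R^3_+$. Apart from textbook facts, we only rely on the following classical properties of this model. For (i) and (ii), see \cite{LP00,HM02} or \cite[Chapter 6]{FH10}; for (iii), see \cite[Section 2.1]{R10}.

\begin{proposition}\label{prop.model}
\begin{enumerate}[\rm(i)]
\item The function $\mathbf e$ is even and continuous.
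\item For $\theta\in(0,\frac\pi2)$, the bottom of the spectrum of the Neumann realization of
\[
\mathcal L_\theta=(z\sin\theta-t\cos\theta)^2+D_z^2+D_t^2
\]
on $\R^2_+=\{(z,t):t>0\}$ is $\mathbf e(\theta)$, and it is a simple isolated eigenvalue.
\item The associated eigenfunctions lie in the Schwartz space $\mathscr S(\overline{\R^2_+})$.
\end{enumerate}
\end{proposition}

By rotation, dilation and change of gauge, the ground energy for a constant field $\bB$ and the parameter $h$ is $h|\bB|\mathbf e(\theta)$ on a half-space whose boundary makes the angle $\theta$ with $\bB$. On $\R^3$ it is the Landau level $h|\bB|$.

\begin{definition}
For $x\in\partial\Omega$, define $\theta(x)\in[-\frac\pi2,\frac\pi2]$ and $\beta(x)$ by
\[
\bB(x)\cdot\mathbf n(x)=|\bB(x)|\sin\theta(x)\,,\qquad\beta(x)=|\bB(x)|\,\mathbf e(\theta(x))\,.
\]
Set $\beta_{\min}=\min_{\partial\Omega}\beta$ and $b_{\min}=\min_{\overline\Omega}|\bB|$.
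\end{definition}

\subsection{Earlier results and main theorem}
Lu and Pan \cite{LP00} found the leading term $\lambda_1(h)\sim h\min(b_{\min},\beta_{\min})$. The next terms depend on where this minimum is reached. Interior wells are treated in \cite{HKRVN16} and constant fields in \cite{HM04,HR24}. We are concerned with a well on the boundary, at a point where the field is oblique.

\begin{assumption}\label{hyp}
We have $\beta_{\min}<b_{\min}$. The value $\beta_{\min}$ is reached at a single point $x_0\in\partial\Omega$, at which $\theta(x_0)\in(0,\frac\pi2)$ and $\mathrm{Hess}_{x_0}\beta$ is positive definite.
\end{assumption}

\begin{theorem}[Aafarani--Abou Alfa--H\'erau--Raymond \cite{AAHR}]\label{thm.main}
If Assumption \ref{hyp} holds, there are real numbers $C_0$ and $C_1$ such that, for every $n\geq1$, as $h\to0$,
\[
\lambda_n(h)=\beta_{\min}h+C_0h^{\frac32}+\left(\frac{\sqrt{\det\mathrm{Hess}_{x_0}\beta}}{|\bB(x_0)|\sin\theta(x_0)}\Big(n-\frac12\Big)+C_1\right)h^2+o(h^2)\,.
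\]
Consequently, each $\lambda_n(h)$ is simple for small $h$.
\end{theorem}

The determinant is taken in an orthonormal basis of $T_{x_0}\partial\Omega$. Raymond obtained the upper bound with quasimodes \cite{R10}, and the lower bound for a model with flat boundary \cite{R12}. As far as we know, the only proof of the general lower bound is that of \cite{AAHR}. It combines Agmon estimates, microlocalization of the eigenfunctions, a pseudodifferential calculus with operator-valued symbols, a Grushin parametrix, and resolvent estimates for a non-selfadjoint effective operator. Our purpose is to prove Theorem \ref{thm.main} without any of these tools.

\subsection{Organization and strategy of the proof}
The proof rests on two observations.

The first is geometric. Since $\bB$ is divergence-free and transverse to $\partial\Omega$ at $x_0$, there is a chart in which the boundary is flat, the measure is the Lebesgue measure and the field is constant, all exactly (Section \ref{sec.2}). Only the metric varies, so we can work in a fixed form domain, with a fixed scalar product. In Section \ref{sec.3} we split a function of this domain as $\psi=\varphi\otimes f+h^{1/2}v$, where $f$ is the ground state of $\mathcal L_\theta$. In Section \ref{sec.4} we expand the metric to second order and complete the square in $v$, which leaves a harmonic oscillator in $\varphi$.

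The second observation is that the remainders are small compared with these two terms for \emph{every} $\psi$ supported in a small neighborhood of $x_0$ independent of $h$. This follows from one interpolation inequality, see \eqref{eq.interp}. We therefore never need to know at which scale the eigenfunctions concentrate. Both bounds on $\lambda_n(h)$ come from the same estimate, Proposition \ref{prop.key}, and the min-max principle (Section \ref{sec.5}).

Several ingredients are borrowed. Lemma \ref{lem.away} is the standard rough lower bound, see \cite[Chapter 9]{FH10}. Straightening a divergence-free field is the classical construction of Euler (or Clebsch) potentials, and field-aligned coordinates serve for interior wells in \cite{HKRVN16}. The boundary step of Lemma \ref{lem.chart}, which makes the normal component of the field constant, is used in \cite{AAHR}, following \cite{MRVN}. The transform of Section \ref{sec.3} is the usual reduction to $\mathcal L_\theta$, as in \cite{R10,AAHR}. Completing the square is the variational form of the Schur complement behind Grushin problems \cite{SZ07}, and rescaled forms with correctors are familiar from thin waveguides \cite{BMT07}. What we believe to be new is the use of a fully straightened chart in this problem, together with Proposition \ref{prop.key}.

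\section{Localization near $x_0$ and adapted coordinates}\label{sec.2}

\subsection{The energy away from $x_0$}
We recall the IMS formula: for smooth real functions $\chi_j$ with $\sum\chi_j^2=1$,
\begin{equation}\label{eq.IMS}
\cQ_h(\Psi)=\sum_j\cQ_h(\chi_j\Psi)-h^2\sum_j\int_\Omega|\nabla\chi_j|^2|\Psi|^2\,\dd x\,.
\end{equation}

\begin{lemma}\label{lem.away}
Let $W$ be a neighborhood of $x_0$ in $\overline\Omega$. There is $\kappa>0$ such that, for small $h$ and all $\Psi\in H^1(\Omega)$ vanishing on $W$,
\[
\cQ_h(\Psi)\geq(\beta_{\min}+\kappa)h\|\Psi\|^2\,.
\]
\end{lemma}

\begin{proof}
Let $\rho=h^{3/8}$. Use \eqref{eq.IMS} with functions $\chi_j$ supported in balls of radius $\rho$ and such that $\sum|\nabla\chi_j|^2\leq C\rho^{-2}$. The last term is $\OO(h^{5/4})\|\Psi\|^2$, so it suffices to treat each nonzero $\Psi_j=\chi_j\Psi$, uniformly in $j$.

If the $j$-th ball lies in $\Omega$, replace $\bA$ by its first-order Taylor polynomial at the center. The error is $\OO(\rho^2)$, whence
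\[
\cQ_h(\Psi_j)^{1/2}\geq\big(\sqrt{hb_{\min}}-C\rho^2\big)\|\Psi_j\|\,.
\]
Otherwise the ball contains a point $x_j\in\partial\Omega$. Write $\partial\Omega$ locally as a graph over its tangent plane at $x_j$. Subtracting the graph function sends $\Omega$ locally to the tangent half-space. This map preserves volume, and its differential is $I$ at $x_j$ and $I+\OO(\rho)$ on the ball. The transported potential is within $\OO(\rho^2)$ of an affine potential with field $\bB(x_j)$, whence
\[
\cQ_h(\Psi_j)^{1/2}\geq(1-C\rho)\big(\sqrt{h\beta(x_j)}-C\rho^2\big)\|\Psi_j\|\,.
\]
The constants are uniform by compactness, and $\rho^2=o(h^{1/2})$. Since $\Psi_j\neq0$, the points $x_j$ stay at a fixed positive distance from $x_0$. The continuity of $\beta$ and Assumption \ref{hyp} give the result.
\end{proof}

\subsection{Coordinates in which the field is constant}\label{sec.chart}
From now on, $\theta=\theta(x_0)\in(0,\frac\pi2)$ and $\sigma=\sin\theta$ are fixed. Replacing $(\bA,h)$ by $(\bA/b,h/b)$, with $b>0$, divides $\mathscr L_h$ by $b^2$, and divides $\beta$ and $\sqrt{\det\mathrm{Hess}_{x_0}\beta}$ by $b$. It is thus enough to prove Theorem \ref{thm.main} when $|\bB(x_0)|=1$. Replacing $\bA$ by $-\bA$ changes neither $\beta$ nor, by complex conjugation, the eigenvalues. We do so, in order that $\bB(x_0)$ points inward. After a rigid motion,
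\[
x_0=0\,,\qquad\mathbf n(0)=(0,0,-1)\,,\qquad\bB(0)=\bb:=(0,\cos\theta,\sin\theta)\,.
\]
We also extend $\bA$ smoothly to $\R^3$.

\begin{lemma}\label{lem.chart}
There are $\delta_0\in(0,1)$ and a diffeomorphism $\Phi$ from $\{q\in\R^3:|q|<2\delta_0\}$ onto a neighborhood of $0$ such that $\Phi(q)\in\Omega$ if and only if $q_3>0$, and
\[
\Phi(0)=0\,,\qquad\dd\Phi_0=I\,,\qquad\det\dd\Phi_q=1\,,\qquad\dd\Phi_q(\bb)=\bB(\Phi(q))\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma(p_1,p_2)$ parametrize $\partial\Omega$ near $0$ as a graph over its tangent plane, and let $J=\det(\partial_1\gamma,\partial_2\gamma,\bB\circ\gamma)$. Then $J(0)=\sigma>0$. The change of parameters
\[
q_1=\frac1\sigma\int_0^{p_1}J(p,p_2)\,\dd p\,,\qquad q_2=p_2
\]
is tangent to the identity at $0$ and has Jacobian $J/\sigma$. After this change, $J$ is identically equal to $\sigma$. Let $X^\tau$ be the flow of $\bB$, and set
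\[
\Phi\big((q_1,q_2,0)+\tau\bb\big)=X^\tau(\gamma(q_1,q_2))\,.
\]
Then $\dd\Phi(\bb)=\bB\circ\Phi$ and $\dd\Phi_0=I$. So $\Phi$ is a local diffeomorphism, which sends $\{q_3=0\}$ to $\partial\Omega$ and the side $\{q_3>0\}$ to $\Omega$. On $\{q_3=0\}$ we have $\sigma\det\dd\Phi=J=\sigma$. Finally, $\Phi(q+\tau\bb)=X^\tau(\Phi(q))$, and $X^\tau$ preserves volume because $\nabla\cdot\bB=0$. Hence $\det\dd\Phi=1$ near $0$.
\end{proof}

\subsection{The quadratic form in the new coordinates}
The pulled-back potential $(\dd\Phi)^{\mathrm T}\bA\circ\Phi$ has curl $(\det\dd\Phi)(\dd\Phi)^{-1}\bB\circ\Phi=\bb$. It therefore equals $\bA_\theta+\nabla\zeta$ for a smooth real function $\zeta$. With $y=(y_1,y_2,y_3)=(r,s,t)$, set
\[
\eps=h^{1/2}\,,\qquad P=-i\nabla_y-\bA_\theta(y)\,,\qquad\cV=\{\psi\in L^2(\R^3_+):P\psi\in L^2\}\,.
\]
For $\psi\in\cV$ supported in $\{|y|\leq\delta_0/\eps\}$, define $T_h\psi\in H^1(\Omega)$ by
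\[
(T_h\psi)(\Phi(q))=\eps^{-3/2}e^{i\zeta(q)/h}\psi(q/\eps)\,,
\]
and by $0$ outside the chart. Changing variables gives
\begin{equation}\label{eq.form}
\|T_h\psi\|=\|\psi\|\,,\qquad\cQ_h(T_h\psi)=h\int_{\R^3_+}G(\eps y)P\psi\cdot\overline{P\psi}\,\dd y\,,
\end{equation}
where $G=((\dd\Phi)^{\mathrm T}\dd\Phi)^{-1}$ is smooth, real and symmetric, and $G(0)=I$.

Freezing $G$ at a boundary point gives back $\beta$: for small $q=(q_1,q_2,0)$,
\begin{equation}\label{eq.frozen}
\beta(\Phi(q))=\inf_{\psi\in\cV\setminus\{0\}}\frac{\langle G(q)P\psi,P\psi\rangle}{\|\psi\|^2}\,.
\end{equation}
Indeed, the linear map $\dd\Phi_q$ preserves volume, sends $\R^3_+$ to the half-space tangent to $\Omega$ at $\Phi(q)$, and sends $\bb$ to $\bB(\Phi(q))$. Used as a change of variables, it turns the numerator into the Neumann form on that half-space with the constant field $\bB(\Phi(q))$ and $h=1$.

\section{Partial Fourier transform and weighted estimates}\label{sec.3}

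\subsection{Separation of variables}
The formula
\[
\psi(r,s,t)=\sqrt{\frac{\sigma}{2\pi}}\int_\R e^{-i\sigma r\eta}\,\hat\psi(\eta,s-\eta,t)\,\dd\eta
\]
defines a unitary map $\psi\mapsto\hat\psi(\eta,z,t)$ from $L^2(\R^3_+)$ to $L^2(\R)\otimes L^2(\R^2_+)$. We identify $\psi$ with $\hat\psi$, but supports and weights always refer to the variable $y$. The operators $D_r$, $D_s$, $r$, $s$ become $-\sigma\eta$, $D_z$, $\sigma^{-1}(D_\eta-D_z)$, $\eta+z$. Thus
\[
P=(z\sin\theta-t\cos\theta,\ D_z,\ D_t)
\]
acts on the second factor only, and $y_j=Y_j+\ell_j$ with
\[
(Y_1,Y_2,Y_3)=(\sigma^{-1}D_\eta,\ \eta,\ 0)\,,\qquad(\ell_1,\ell_2,\ell_3)=(-\sigma^{-1}D_z,\ z,\ t)\,.
\]
In particular $\cV=L^2(\R,V)$, where $V=\{g\in L^2(\R^2_+):Pg\in L^2\}$ is the form domain of $\mathcal L_\theta$. Both spaces carry the graph norm of $P$.

Let $f$ be a normalized ground state of $\mathcal L_\theta$; its eigenvalue is $\mathbf e(\theta)=\beta_{\min}$. Let
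\[
V^\perp=\{g\in V:\langle g,f\rangle=0\}\,,\qquad\cV^\perp=L^2(\R,V^\perp)\,.
\]
Sesquilinear forms are linear in their first argument, and we write $a(\psi)$ for $a(\psi,\psi)$. On $V$ and on $\cV$ alike, put
\[
a(\psi,\psi')=\langle P\psi,P\psi'\rangle-\beta_{\min}\langle\psi,\psi'\rangle\,.
\]
We have $a(f,\cdot)=0$ on $V$. By the spectral gap in Proposition \ref{prop.model}(ii), there is $c>0$ such that
\begin{equation}\label{eq.gap}
a(v)\geq c\big(\|v\|^2+\|Pv\|^2\big)\qquad\text{for $v\in V^\perp$, and hence for $v\in\cV^\perp$.}
\end{equation}

\subsection{The projection on the ground state}
For $k\in\{0,1,2\}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$, set
\[
\|\psi\|_k^2=\int_{\R^3_+}\langle y\rangle^{2k}\big(|\psi|^2+|P\psi|^2\big)\,\dd y\,.
\]
So $\|\cdot\|_0$ is the norm of $\cV$, while $\|\cdot\|$ is always an $L^2$ norm. Let $B^k$ be the space of those $\varphi\in L^2(\R)$ that are sent into $L^2(\R)$ by every product of at most $k$ factors $Y_1$, $Y_2$, with its natural Hilbert norm. For $g\in L^2(\R^2_+)$, let $(\Pi_g\psi)(\eta)=\langle\psi(\eta,\cdot),g\rangle_{L^2(\R^2_+)}$.

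\begin{lemma}\label{lem.weights}
For $k\in\{0,1,2\}$,
\[
\|\varphi\otimes f\|_k\leq C\|\varphi\|_{B^k}\,,\qquad\|\Pi_f\psi\|_{B^k}\leq C\|\langle y\rangle^k\psi\|\,.
\]
\end{lemma}

\begin{proof}
For $g\in\mathscr S(\overline{\R^2_+})$ we have
\begin{equation}\label{eq.y}
y_j(\varphi\otimes g)=Y_j\varphi\otimes g+\varphi\otimes\ell_jg\,.
\end{equation}
Pairing this with $\psi$, for arbitrary $\varphi\in\mathscr S(\R)$, gives $Y_j\Pi_g\psi=\Pi_g(y_j\psi)-\Pi_{\ell_jg}\psi$. The space $\mathscr S(\overline{\R^2_+})$ contains $f$ and the components of $Pf$, and it is stable under the $\ell_j$. Applying the first identity at most $k$ times gives the first inequality. The second identity gives the second inequality in the same way.
\end{proof}

\section{An effective quadratic form}\label{sec.4}

\subsection{The corrector}
Write the Taylor expansion $G(q)=I+G_1(q)+G_2(q)+\OO(|q|^3)$, where
\[
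G_1(q)=\sum_{j=1}^3q_j\,\partial_jG(0)\,,\qquad G_2(q)=\frac12\sum_{j,k=1}^3q_jq_k\,\partial_j\partial_kG(0)\,.
\]
The Hermitian forms $w_m(\psi,\psi')=\int_{\R^3_+}G_m(y)P\psi\cdot\overline{P\psi'}\,\dd y$, for $m=1,2$, satisfy
\begin{equation}\label{eq.w}
|w_1(\psi,\psi')|\leq C\|\psi\|_1\|\psi'\|_0\,,\qquad|w_2(\psi,\psi')|\leq C\|\psi\|_1\|\psi'\|_1\,.
\end{equation}
Let $\varphi\in B^1$ and put $Y_0=\mathrm{Id}$. By \eqref{eq.y},
\begin{equation}\label{eq.F}
G_1(y)P(\varphi\otimes f)=\sum_{j=0}^2Y_j\varphi\otimes F_j\,,
\end{equation}
where $F_0=\sum_{j=1}^3\partial_jG(0)\,\ell_jPf$ and $F_j=\partial_jG(0)Pf$ for $j=1,2$. By \eqref{eq.gap} and the Riesz representation theorem, there are $g_0,g_1,g_2\in V^\perp$ such that
\[
a(g_j,g)=\langle F_j,Pg\rangle\qquad\text{for all }g\in V^\perp\,.
\]
The \emph{corrector} $S\varphi=\sum_{j=0}^2Y_j\varphi\otimes g_j$ defines a bounded map $S:B^1\to\cV^\perp$, and
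\begin{equation}\label{eq.S}
w_1(\varphi\otimes f,v)=a(S\varphi,v)\qquad\text{for all }v\in\cV^\perp\,.
\end{equation}

\begin{definition}
Set $C_0=\langle F_0,Pf\rangle$. The \emph{effective form} is
\[
\cE(\varphi)=w_2(\varphi\otimes f)-a(S\varphi)\,,\qquad\varphi\in B^1\,.
\]
\end{definition}

\subsection{The effective form is a harmonic oscillator}

\begin{proposition}\label{prop.osc}
The number $C_0$ is real and, for $\varphi\in B^1$,
\begin{equation}\label{eq.first}
w_1(\varphi\otimes f)=C_0\|\varphi\|^2\,.
\end{equation}
The form $\cE$ is continuous on $B^1$ and, for some $c,C>0$,
\begin{equation}\label{eq.coercive}
\cE(\varphi)\geq c\|\varphi\|_{B^1}^2-C\|\varphi\|^2\,.
\end{equation}
The associated selfadjoint operator on $L^2(\R)$ has an orthonormal basis of eigenfunctions $\varphi_n\in\mathscr S(\R)$, $n\geq1$, with eigenvalues
\[
\mu_n=\frac{\sqrt{\det\mathrm{Hess}_{x_0}\beta}}{\sigma}\Big(n-\frac12\Big)+C_1\,,
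\]
where $C_1\in\R$ does not depend on $n$.
\end{proposition}

\begin{proof}
Let $u=\varphi\otimes f$. Inserting \eqref{eq.y} in $w_2(u)=\frac12\sum_{j,k}\langle\partial_j\partial_kG(0)\,y_jPu,y_kPu\rangle$, we find
\begin{equation}\label{eq.E}
\cE(\varphi)=\sum_{j,k=0}^2e_{jk}\langle Y_j\varphi,Y_k\varphi\rangle\,,
\end{equation}
where $(e_{jk})$ is a constant Hermitian matrix with
\[
e_{jk}=\tfrac12\langle\partial_j\partial_kG(0)Pf,Pf\rangle-a(g_j,g_k)\qquad\text{for }j,k\in\{1,2\}\,.
\]

The same coefficients appear in the Taylor expansion of $\beta$. Namely, for $q=(q_1,q_2,0)$,
\begin{equation}\label{eq.RS}
\beta(\Phi(q))=\beta_{\min}+m(q)+\OO(|q|^3)\,,\qquad m(q)=\sum_{j=1}^2\langle F_j,Pf\rangle q_j+\sum_{j,k=1}^2e_{jk}q_jq_k\,.
\end{equation}
This is the second-order Rayleigh--Schr\"odinger formula. To check it, let $g_q=q_1g_1+q_2g_2$. For $g\in V^\perp$, the expansion of $G$, the definition of the $g_j$ and \eqref{eq.gap} give
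\[
\langle G(q)P(f+g),P(f+g)\rangle-(\beta_{\min}+m(q))\|f+g\|^2=a(g+g_q)+\OO\big(|q|^3+|q|\,a(g)\big)\,.
\]
Since $a(g)\leq2a(g+g_q)+C|q|^2$, the right-hand side is at least $-C|q|^3$ for small $q$. It is $\OO(|q|^3)$ when $g=-g_q$. The multiples of the functions $f+g$ are dense in $V$, and the infimum in \eqref{eq.frozen} is the same over $V$ as over $\cV=L^2(\R,V)$. This proves \eqref{eq.RS}.

As $\beta$ is minimal at $x_0$, \eqref{eq.RS} forces $\langle F_1,Pf\rangle=\langle F_2,Pf\rangle=0$. With \eqref{eq.F}, this yields \eqref{eq.first}, and $C_0$ is real because $w_1$ is Hermitian. Since $\dd\Phi_0=I$, \eqref{eq.RS} also shows that $M=(2\Re e_{jk})_{1\leq j,k\leq2}$ is the matrix of $\mathrm{Hess}_{x_0}\beta$ in an orthonormal basis. In particular, it is positive definite.

In \eqref{eq.E}, the imaginary parts of $e_{12}$ and $e_{21}$ contribute a real multiple of $\|\varphi\|^2$, because $[Y_1,Y_2]=-i/\sigma$. The terms with an index $0$ add up to a real linear combination of $\langle Y_1\varphi,\varphi\rangle$, $\langle Y_2\varphi,\varphi\rangle$ and $\|\varphi\|^2$. Hence there are $\alpha_1,\alpha_2,C_1\in\R$ such that
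\[
\cE(\varphi)=\frac12\sum_{j,k=1}^2M_{jk}\big\langle(Y_j-\alpha_j)\varphi,(Y_k-\alpha_k)\varphi\big\rangle+C_1\|\varphi\|^2\,.
\]
Continuity and \eqref{eq.coercive} follow. A translation in $\eta$ and multiplication by a phase $e^{i(c_1\eta+c_2\eta^2)}$ conjugate the associated operator to
\[
\frac{M_{11}}{2\sigma^2}D_\eta^2+\frac{\det M}{2M_{11}}\eta^2+C_1\,,
\]
whose eigenfunctions are dilated Hermite functions and whose eigenvalues are the $\mu_n$.
\end{proof}

\subsection{Comparison with the magnetic form}
We subtract the first two terms of the expected expansion and set
\[
\cF_\eps(\psi)=h^{-2}\Big(\cQ_h(T_h\psi)-\big(\beta_{\min}h+C_0h^{\frac32}\big)\|\psi\|^2\Big)\,.
\]

\begin{proposition}\label{prop.key}
There is $C>0$ with the following property. Let $0<\eps\leq\delta\leq\delta_0$ and let $\psi\in\cV$ be supported in $\{|y|\leq\delta/\eps\}$. Write
\begin{equation}\label{eq.split}
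\psi=\varphi\otimes f+\eps v\,,\qquad\varphi=\Pi_f\psi\,,\quad v\in\cV^\perp\,,
\end{equation}
and let $N^2=\|\varphi\|_{B^1}^2+\|v\|_0^2$. Then $\|\psi\|_1\leq CN$ and
\[
\big|\cF_\eps(\psi)-\cE(\varphi)-a(v+S\varphi)\big|\leq C\sqrt\delta\,N^2\,.
\]
\end{proposition}

\begin{proof}
Let $u=\varphi\otimes f$. Since $\psi$ has bounded support, Lemma \ref{lem.weights} shows that all the norms below are finite, that $\|u\|_1\leq CN$, and that
\[
\|\eps v\|_2\leq\|\psi\|_2+\|u\|_2\leq C\|\psi\|_2\leq C\frac\delta\eps\|\psi\|_1\,.
\]
The last step uses $\langle y\rangle\leq2\delta/\eps$ on the support of $\psi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.interp}
\|\eps v\|_1^2\leq\|\eps v\|_0\,\|\eps v\|_2\leq C\delta\,\|v\|_0\|\psi\|_1\leq C\delta N\big(N+\|\eps v\|_1\big)\,.
\end{equation}
As $\delta\leq1$, it follows that
\begin{equation}\label{eq.small}
\|\eps v\|_1\leq C\sqrt\delta\,N\,,\qquad\|\psi\|_1\leq CN\,.
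\end{equation}

On the support of $\psi$ we have $G(\eps y)=I+\eps G_1(y)+\eps^2G_2(y)+\OO(\delta\eps^2|y|^2)$. By \eqref{eq.form},
\[
\cF_\eps(\psi)=\eps^{-2}a(\psi)+\eps^{-1}\big(w_1(\psi)-C_0\|\psi\|^2\big)+w_2(\psi)+\OO(\delta)\|\psi\|_1^2\,.
\]
Insert $\psi=u+\eps v$, and recall that $a(u,\cdot)=0$ and $\|\psi\|^2=\|\varphi\|^2+\eps^2\|v\|^2$. By \eqref{eq.first}, \eqref{eq.S} and \eqref{eq.w},
\begin{align*}
\eps^{-2}a(\psi)&=a(v)\,,\\
\eps^{-1}\big(w_1(\psi)-C_0\|\psi\|^2\big)&=2\Re a(S\varphi,v)+\OO\big(\|\eps v\|_1\|v\|_0\big)\,,\\
w_2(\psi)&=w_2(u)+\OO\big(\|\eps v\|_1(\|u\|_1+\|\psi\|_1)\big)\,.
\end{align*}
By \eqref{eq.small}, every remainder is $\OO(\sqrt\delta\,N^2)$. The main terms add up to
\[
a(v)+2\Re a(S\varphi,v)+w_2(u)=a(v+S\varphi)+\cE(\varphi)\,.\qedhere
\]
\end{proof}

\section{Spectral consequences}\label{sec.5}

Fix $n\geq1$ and let
\[
\nu_n(h)=h^{-2}\big(\lambda_n(h)-\beta_{\min}h-C_0h^{\frac32}\big)\,.
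\]
We have to prove that $\nu_n(h)\to\mu_n$. We first let $h\to0$ with $\delta\in(0,\delta_0]$ fixed. Constants $C$ may depend on $n$, but not on $\delta$ or $h$; constants $C_\delta$ may also depend on $\delta$. Choose smooth functions $\chi,\tilde\chi:\R^3\to[0,1]$ such that $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $\{|q|\leq\frac12\}$ and $\operatorname{supp}\chi\subset\{|q|<1\}$.

\subsection{Upper bound}
Let $E_n=\operatorname{span}(\varphi_1,\dots,\varphi_n)$ and $\chi_\eps(y)=\chi(\eps y/\delta)$. For $\varphi\in E_n$, set
\[
u=\varphi\otimes f\,,\qquad\psi_\eps=\chi_\eps\,(u-\eps S\varphi)\,.
\]
On the support of $1-\chi_\eps$ we have $\langle y\rangle\geq\delta/(2\eps)$, so $\|(1-\chi_\eps)u\|_k\leq C_\delta\,\eps^{2-k}\|u\|_2$ for $k=0,1$. Here $\|u\|_2$ is finite by Lemma \ref{lem.weights}. The functions $1-\chi_\eps$, $\nabla\chi_\eps$ and $\eps\langle y\rangle\chi_\eps$ are uniformly bounded and tend to $0$ pointwise. Since $S\varphi\in\cV$, dominated convergence now gives
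\[
\|\langle y\rangle(\psi_\eps-u)\|\to0\,,\qquad\|\eps^{-1}(\psi_\eps-u)+S\varphi\|_0\to0\,.
\]
Decompose $\psi_\eps=\varphi_\eps\otimes f+\eps v_\eps$ as in \eqref{eq.split}. Then $\varphi_\eps-\varphi=\Pi_f(\psi_\eps-u)$, and $v_\eps$ is the component in $\cV^\perp$ of $\eps^{-1}(\psi_\eps-u)$. By Lemma \ref{lem.weights},
\[
\varphi_\eps\to\varphi\ \text{ in }B^1\,,\qquad v_\eps\to-S\varphi\ \text{ in }\cV\,.
\]
These limits are uniform on the unit sphere of $E_n$, by linearity and finite dimension. In particular $\|\psi_\eps\|\to1$ uniformly on this sphere, and Proposition \ref{prop.key} yields
\[
\cF_\eps(\psi_\eps)\leq\big(\mu_n+C\sqrt\delta+o(1)\big)\|\psi_\eps\|^2\qquad\text{for all }\varphi\in E_n\,.
\]
For small $h$, the functions $T_h\psi_\eps$ form an $n$-dimensional subspace of $H^1(\Omega)$. By the min-max principle,
\begin{equation}\label{eq.upper}
\limsup_{h\to0}\nu_n(h)\leq\mu_n+C\sqrt\delta\,.
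\end{equation}

\subsection{Lower bound}
Define $\chi_{\rm in}$ and $\chi_{\rm out}$ on $\overline\Omega$ by $\chi_{\rm in}(\Phi(q))=\chi(q/\delta)$ and $\chi_{\rm out}(\Phi(q))=\tilde\chi(q/\delta)$, and by $0$ and $1$ respectively outside the chart. Let $\Psi\in H^1(\Omega)$. Then $\chi_{\rm in}\Psi=T_h\psi$, with $\psi\in\cV$ supported in $\{|y|\leq\delta/\eps\}$. Let $\varphi$, $v$ and $N$ be as in Proposition \ref{prop.key}. We assume that
\begin{equation}\label{eq.orth}
\langle\varphi,\varphi_j\rangle=0\qquad\text{for }1\leq j\leq n-1\,.
\end{equation}
These are $n-1$ linear conditions on $\Psi$.

The function $\Theta=|\nabla\chi_{\rm in}|^2+|\nabla\chi_{\rm out}|^2$ is bounded and vanishes near $x_0$, so that $\Theta(\Phi(q))\leq C_\delta|q|^2$. Writing $|\Psi|^2=|\chi_{\rm in}\Psi|^2+|\chi_{\rm out}\Psi|^2$, we get
\begin{equation}\label{eq.Theta}
\int_\Omega\Theta|\Psi|^2\,\dd x\leq C_\delta\,\eps^2\|\psi\|_1^2+C_\delta\|\chi_{\rm out}\Psi\|^2\,.
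\end{equation}
Let $\Lambda=\beta_{\min}h+C_0h^{3/2}+\mu_nh^2$. By Lemma \ref{lem.away}, there is $\kappa=\kappa(\delta)>0$ such that, for small $h$,
\[
h^{-2}\big(\cQ_h(\chi_{\rm out}\Psi)-\Lambda\|\chi_{\rm out}\Psi\|^2\big)\geq\frac{\kappa}{2h}\|\chi_{\rm out}\Psi\|^2\,.
\]
This absorbs the last term of \eqref{eq.Theta}. Hence, by \eqref{eq.IMS} and then Proposition \ref{prop.key}, for small $h$,
\begin{align*}
h^{-2}\big(\cQ_h(\Psi)-\Lambda\|\Psi\|^2\big)&\geq\cF_\eps(\psi)-\mu_n\big(\|\varphi\|^2+\eps^2\|v\|^2\big)-C_\delta\,\eps^2\|\psi\|_1^2\\
&\geq R-\big(C\sqrt\delta+C_\delta\,\eps^2\big)N^2\,,
\end{align*}
where
\[
R=\big(\cE(\varphi)-\mu_n\|\varphi\|^2\big)+a(v+S\varphi)\,.
\]
Both terms of $R$ are nonnegative, by \eqref{eq.orth} and \eqref{eq.gap}. From \eqref{eq.coercive} we get $\|\varphi\|_{B^1}^2\leq C(R+\|\varphi\|^2)$. From \eqref{eq.gap} and the boundedness of $S$ we get $\|v\|_0^2\leq C(R+\|\varphi\|_{B^1}^2)$. Since $\|\varphi\|\leq\|\Psi\|$, it follows that $N^2\leq C(R+\|\Psi\|^2)$. When $h$ is so small that $C_\delta\,\eps^2\leq\sqrt\delta$, we obtain
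\[
h^{-2}\big(\cQ_h(\Psi)-\Lambda\|\Psi\|^2\big)\geq(1-C\sqrt\delta)R-C\sqrt\delta\,\|\Psi\|^2\,.
\]
For small $\delta$, the term in $R$ is nonnegative. The inequality holds on a subspace of $H^1(\Omega)$ of codimension at most $n-1$, so the min-max principle gives
\begin{equation}\label{eq.lower}
\liminf_{h\to0}\nu_n(h)\geq\mu_n-C\sqrt\delta\,.
\end{equation}

\subsection{End of the proof of Theorem \ref{thm.main}}
Letting $\delta\to0$ in \eqref{eq.upper} and \eqref{eq.lower} shows that $\nu_n(h)\to\mu_n$. With the value of $\mu_n$ from Proposition \ref{prop.osc}, this is the stated expansion when $|\bB(x_0)|=1$. The general case was reduced to this one in Section \ref{sec.chart}. Finally, $h^{-2}(\lambda_{n+1}(h)-\lambda_n(h))$ tends to $\mu_{n+1}-\mu_n>0$ for every $n$, so each $\lambda_n(h)$ is simple for small $h$.\qed

\end{document}
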